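# Bisimilarity is not Borel in three steps, and not projective in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sánchez Terraf proved that bisimilarity on a countably branching process can be complete analytic, so that no countable Borel logic characterizes it. We construct a countably branching probabilistic process that always stops within three steps and whose bisimilarity lies strictly above isomorphism of countable structures in Borel reducibility. Even the full infinitary modal logic fails to characterize bisimilarity on it. Three steps is optimal, and we determine the exact complexity at three steps. We also prove that bisimilarity on every countably branching Borel process is analytic and reduces to a Polish group action. Without countable branching, bisimilarity on Borel processes is coinductive and can be complete coinductive, hence not projective.

## 1. Introduction

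### Definitions

Let $S$ be a standard Borel space, $P(S)$ the standard Borel space of probability measures on $S$, and $L$ a countable set of labels. A *process* (a nondeterministic labelled Markov process [1, 3]) assigns a Borel set $T_a(s)\subseteq P(S)$ of *transitions* to each $a\in L$ and $s\in S$. It is required that $\{s:T_a(s)\cap\xi\ne\varnothing\}$ be Borel for each Borel $\xi\subseteq P(S)$. A process is:

- *Borel* if each graph $\{(s,\mu):\mu\in T_a(s)\}$ is Borel;
- *image-countable* if each $T_a(s)$ is countable;
- of *height at most $n$* if there are Borel sets $S_0\subseteq\dots\subseteq S_n=S$ such that states in $S_0$ have no transitions and all transitions from $S_{k+1}$ are concentrated on $S_k$.

By the Lusin–Novikov theorem, Borel graphs with countable sections always define a process, and its transitions can be enumerated by Borel functions. Subprobability transitions are covered by sending the missing mass to a new state with a new label.

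For $R\subseteq S^2$, a set $Q$ is *$R$-closed* if $(x,y)\in R$ implies $x\in Q\Leftrightarrow y\in Q$. Write $\mu\equiv_R\nu$ if $\mu$ and $\nu$ agree on all $R$-closed Borel sets. Let $\Psi(R)$ consist of the pairs $(s,t)$ such that, for each $a$, the sets $T_a(s)$ and $T_a(t)$ meet the same $\equiv_R$-classes. The operator $\Psi$ is monotone, and its values are equivalence relations.

A *bisimulation* is a symmetric $R$ with $R\subseteq\Psi(R)$. *Bisimilarity* $\sim$ is the largest bisimulation, that is, the greatest fixed point of $\Psi$. It is called traditional bisimilarity in [1].

A symmetric $R$ is a *hit bisimulation* if, whenever $s\mathrel Rt$ and $a\in L$, the sets $T_a(s)$ and $T_a(t)$ meet the same members of the σ-algebra generated by the sets $\{\mu:\mu(Q)\ge q\}$ with $Q$ Borel and $R$-closed. The largest one, $\sim_h$, is called state bisimilarity in [1]. It contains $\sim$, and equals $\sim$ on image-countable processes [1, 3].

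The infinitary logic $\mathscr L$ of [1, 3] has state formulas and measure formulas:
$$\varphi::=\top\mid\varphi\wedge\varphi\mid\langle a\rangle\psi,\qquad \psi::=\bigvee_{i\in\omega}\psi_i\mid\neg\psi\mid[\varphi]_{\ge q}.$$
A state $s$ satisfies $\langle a\rangle\psi$ if some $\mu\in T_a(s)$ satisfies $\psi$. A measure satisfies $[\varphi]_{\ge q}$ if it gives mass at least $q$ to the states satisfying $\varphi$. Every formula defines a Borel set, and two states satisfy the same formulas exactly when they are *event bisimilar* [3].

A logic, or a family of sets, *characterizes* $\sim$ if the pairs it does not separate are exactly the bisimilar pairs.

Write $\le_B$ for Borel reducibility and $\cong$ for isomorphism of binary relations on $\omega$. An equivalence relation is *classifiable by countable structures* if it is Borel reducible to $\cong$.

For $x,y\in Y^\omega$, write $x=^+y$ if $x$ and $y$ have the same range. Let $\approx$ be the relation $\equiv_{=^+}$ on $P(Y^\omega)$. This is *equality in distribution of random countable sets*, studied by Tsirelson [4]. Up to Borel isomorphism it does not depend on the uncountable standard Borel space $Y$.

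### Previous results

Sánchez Terraf [1] constructed a Borel image-countable process, with infinite runs, on which $\sim$ is $\mathbf\Sigma^1_1$-complete. He deduced that no countable logic with Borel semantics characterizes $\sim$ on it.

The full logic $\mathscr L$ does characterize $\sim$ on that process. It also does so on all image-finite processes, and on all image-countable processes with only Dirac transitions [1, 3]. The general image-countable case was left open in [1].

The strongest later results I know are due to Moroni and Sánchez Terraf [2]. They treat *uniform* processes, which come with measurable enumerations and are in particular Borel and image-countable. They prove:

- Bisimilarity is analytic if all transitions are finitely supported.
- If all transitions are Dirac, bisimilarity is classifiable by countable structures, and it is Borel on terminating states of bounded rank.
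- $E_0$ reduces to bisimilarity of trees of rank at most $\omega+2$, so no countable fragment of infinitary modal logic characterizes it there.

### New results

**Theorem A.** *There is a Borel image-countable process of height 3, with one label and a Polish state space, on which the following hold.*

1. *${\cong}\le_B{\sim}$ and ${\sim}\not\le_B{\cong}$. Bisimilarity is $\mathbf\Sigma^1_1$-complete and is not classifiable by countable structures.*
2. *$\mathscr L$ does not characterize $\sim$. In fact, there is a Borel reduction of $\sim$ to itself all of whose values satisfy the same formulas of $\mathscr L$.*
3. *No family of Borel sets of bounded Borel rank, of any cardinality, characterizes $\sim$.*

**Theorem B.** *On every Borel image-countable process the following hold.*

1. *Bisimilarity is analytic.*
2. *It is Borel reducible to the orbit equivalence relation of a continuous action of a Polish group.*
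3. *If the height is at most 2, then ${\sim}\le_B{=^+}$, so $\sim$ is Borel. If the height is at most 3, then ${\sim}\le_B{\approx}$.*

The process of Theorem A also satisfies ${\approx}\le_B{\sim}$ (Lemma 2). Thus $\approx$ is exactly the maximal complexity at height 3.

**Theorem C.** *On every Borel process, $\sim$ is coinductive. There is a Borel process with only Dirac transitions such that every coinductive set is a Borel preimage of one fixed $\sim$-class, and likewise for $\sim_h$. On this process neither relation is projective.*

Theorem A strengthens both conclusions of [1] and answers its logical characterization problem negatively. It also shows that the Borelness and classification theorems of [2] fail once continuous distributions are allowed. Theorem B(1) removes the finite-support hypothesis from the analyticity theorem of [2]. Theorem C gives the exact descriptive complexity when branching is unrestricted.

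## 2. Couplings

A *coupling* of $\mu$ and $\nu$ is a probability measure on the product space with marginals $\mu$ and $\nu$. We use these standard facts about standard Borel spaces.

**(F1)** If $A\subseteq Z\times X$ is analytic, then $\{(z,\pi)\in Z\times P(X):\pi(A_z)>r\}$ is analytic for every $r$. Hence so is $\{(z,\pi):\pi(A_z)=1\}$ [6, 29.26].

**(F2)** (Kellerer [5, Corollary 2.18 and Proposition 3.3].) For Borel $D\subseteq X^2$, the supremum of $\pi(D)$ over couplings $\pi$ of $\mu,\nu$ equals the infimum of $\mu(A)+\nu(B)$ over Borel sets $A,B$ with $D\subseteq(A\times X)\cup(X\times B)$.

**(F3)** (First reflection [6, 35.10].) Suppose $\mathcal P$ is a property of sets such that $\{z:\mathcal P(A_z)\}$ is coanalytic for every analytic $A$. Then every analytic set with $\mathcal P$ is contained in a Borel set with $\mathcal P$.

**(F4)** If $E$ is an analytic equivalence relation, then disjoint $E$-closed analytic sets are separated by an $E$-closed Borel set [6, 14.14].

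**(F5)** For Borel maps $f,f'$, every coupling $\pi$ of $f_*\mu$ and $f'_*\nu$ is the image under $f\times f'$ of a coupling of $\mu$ and $\nu$. To see this, disintegrate $\mu,\nu$ over $f,f'$ and take $\int\mu_y\times\nu_{y'}\,d\pi(y,y')$.

The next proof follows Tsirelson's method of combining Kellerer's theorem with exhaustion [4, §3]. See [7] for related coupling theorems. We need the statement for analytic relations.

**Lemma 1.** *Let $E$ be an analytic equivalence relation on $X$. Then $\mu\equiv_E\nu$ if and only if some coupling $\pi$ of $\mu,\nu$ has $\pi(E)=1$.*

*Proof.* Sufficiency is immediate. Suppose $\mu\equiv_E\nu$.

Call a finite measure on $X^2$ *admissible* if it is concentrated on $E$ and its marginals are at most $\mu$ and $\nu$. Choose measures $\pi_0,\pi_1,\dots$ successively, keeping the partial sums admissible, so that each $\pi_n$ has at least half the supremum of the masses available at that step. Then $\pi=\sum_n\pi_n$ is admissible. The masses of the $\pi_n$ tend to zero, so no nonzero measure can be added to $\pi$ admissibly.

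Subtract the marginals of $\pi$ from $\mu,\nu$ to obtain $\mu',\nu'$. These have the same total mass $c$ and agree on $E$-closed Borel sets. We must show that $c=0$.

Suppose $c>0$. By maximality of $\pi$, the set $E$ is null for every coupling of $\mu'/c$ and $\nu'/c$. By (F1) and (F3), the same holds for some Borel $D\supseteq E$. By (F2), there are Borel sets $A_n,B_n$ with
$$D\subseteq(A_n\times X)\cup(X\times B_n),\qquad \mu'(A_n)+\nu'(B_n)<2^{-n}.$$
The sets $A=X\setminus\limsup A_n$ and $B=X\setminus\limsup B_n$ are conull for $\mu'$ and $\nu'$ respectively, and $A\times B$ misses $E$. Their $E$-saturations are therefore disjoint analytic sets. By (F4), some $E$-closed Borel set $Q$ contains $A$ and misses $B$. Then $\mu'(Q)=c$ and $\nu'(Q)=0$, a contradiction. ∎

In particular, $\mu\approx\nu$ means that random sequences with these laws can be coupled to have the same range almost surely.

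Below we describe random countable sets by countably indexed lists, and identify each index set with $\omega$ in a fixed way. All the resulting laws are images of product measures under jointly Borel maps, so they are Borel functions of the parameters.

## 3. The three-step process

Let $I=(0,1]$, and let $\lambda$ denote Lebesgue measure. The state space is the Polish sum
$$S=\{\mathbf0,\mathbf1\}\sqcup I^\omega\sqcup\{s_\mu:\mu\in P(I^\omega)\},$$
whose last summand is a copy of $P(I^\omega)$. For $r\in I$ put $\beta_r=r\delta_{\mathbf1}+(1-r)\delta_{\mathbf0}$. There is one label, and the transitions are
$$T(\mathbf0)=\varnothing,\qquad T(\mathbf1)=\{\delta_{\mathbf0}\},\qquad T(x)=\{\beta_{x_n}:n\in\omega\},\qquad T(s_\mu)=\{\mu\}.$$
This process is Borel, image-countable and of height 3.

**Lemma 2.** *$s_\mu\sim s_\nu$ if and only if $\mu\approx\nu$.*

*Proof.* Only $\mathbf0$ has no transitions, so $\{\mathbf0\}$ is a $\sim$-class. Only $\mathbf1$ has a transition giving mass 1 to $\mathbf0$, so $\{\mathbf1\}$ is a class. The states $x\in I^\omega$ are exactly those with a transition giving positive mass to $\mathbf1$, and the set of these masses is the range of $x$.

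Thus $x\in I^\omega$ can be bisimilar only to states $y\in I^\omega$ with $y=^+x$. Every $=^+$-closed subset of $I^\omega$ is therefore $\sim$-closed, which proves the forward implication.

For the converse, ${=^+}\cup\{(s_\mu,s_\nu):\mu\approx\nu\}$ is a bisimulation. ∎

Although $=^+$ is Borel, $\approx$ is not. The reason is that the elements of a structure can be given random names.

**Lemma 3.** *${\cong}\le_B{\approx}$.*

*Proof.* Let $(u_i)_{i\in\omega}$ be independent uniform points of $I$. For $M\in2^{\omega\times\omega}$, let $\mu_M$ be the law of the list
$$\bigl(u_i,u_j,M(i,j)\bigr)_{i,j\in\omega}$$
of points of $I^2\times\{0,1\}$.

If $\sigma:M\to N$ is an isomorphism, use the names $v_{\sigma(i)}=u_i$ for $N$. They are again independent and uniform, and the two lists have the same range. Hence $\mu_M\approx\mu_N$.

Conversely, suppose $\mu_M\approx\mu_N$. Names are almost surely distinct, so Lemma 1 yields injective sequences $u,v$ with
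$$\{(u_i,u_j,M(i,j)):i,j\in\omega\}=\{(v_i,v_j,N(i,j)):i,j\in\omega\}.$$
The equation $u_i=v_{\sigma(i)}$ then defines an isomorphism $\sigma:M\to N$. ∎

**Lemma 4.** *${\approx}\not\le_B{\cong}$.*

*Proof.* Kechris and Sofronidis [8] proved that mutual absolute continuity of probability measures on an uncountable Polish space is not classifiable by countable structures. It suffices to show that $\rho\mapsto\rho^\omega$ reduces this relation on $P(I)$ to $\approx$.

For Borel $B\subseteq I$, the set
$$H_B=\{x\in I^\omega:\exists n\ x_n\in B\}$$
is Borel and $=^+$-closed. If $\rho(B)=0<\rho'(B)$, then $\rho^\omega(H_B)=0$ and $(\rho')^\omega(H_B)=1$.

Now suppose $d\rho'=f\,d\rho$ with $0<f<\infty$. We use the coupling from [4, §1]. Take a Poisson process on $I\times(0,\infty)$ with intensity $\rho\times\lambda$. If its points are listed by increasing second coordinate, their first coordinates have law $\rho^\omega$. The map $(y,t)\mapsto(y,t/f(y))$ turns it into a Poisson process with intensity $\rho'\times\lambda$ and preserves the set of first coordinates. Hence $\rho^\omega\approx(\rho')^\omega$. ∎

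Tsirelson [4] points out that hitting probabilities do not distinguish an infinite uniform sample from a random translate of the rationals. The next lemma hides an arbitrary random countable set from these probabilities.

**Lemma 5.** *There is a Borel map $\mu\mapsto\mu^*$ on $P(I^\omega)$ such that:*

*(a) $\mu^*(H_B)=0$ if $\lambda(B)=0$, and $\mu^*(H_B)=1$ otherwise;*

*(b) $\mu\approx\nu$ if and only if $\mu^*\approx\nu^*$.*

*Proof.* Add points of $I$ modulo 1. Sample $x$ from $\mu$. Independently of $x$, sample independent uniform points $u_p$, for $p\in\omega^2$. For $p=(n,k)$, call the pair
$$u_p,\qquad u_p+x_n/3$$
*block $p$*. Let $\mu^*$ be the law of the list of the points of all blocks, and let $X^*$ be the range of this list.

Each entry of the list is uniform, and the list contains an infinite independent uniform sample. This proves (a).

Suppose $\mu\approx\nu$, and couple $x,y$ to have the same range. Every value in this range occurs infinitely often in each of the arrays $(n,k)\mapsto x_n$ and $(n,k)\mapsto y_n$. Matching successive occurrences, in a fixed enumeration of $\omega^2$, gives a permutation $\sigma$ of $\omega^2$ that is Borel in $(x,y)$ and carries the first array to the second. Take $u$ independent of $(x,y)$ and put $v_{\sigma(p)}=u_p$. Conditionally on $(x,y)$, the $v_p$ are independent and uniform. The lists built from $(x,u)$ and $(y,v)$ have the same range, so $\mu^*\approx\nu^*$.

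For the converse, we claim that almost surely
$$\operatorname{ran}x=\{r\in I:\ c+r/3\in X^*\text{ for infinitely many }c\in X^*\}.\tag{1}$$
The inclusion $\subseteq$ holds because the $u_p$ are distinct.

For $\supseteq$, condition on $x$. The only difference of two points of block $(n,k)$ that lies in $(0,1/3]$ is $x_n/3$. For $p\ne q$, a point of block $q$ minus a point of block $p$ is $u_q-u_p$ plus one of at most four constants. If $(p,q)$ and $(p',q')$ are different ordered pairs of distinct indices, then
$$u_q-u_p-u_{q'}+u_{p'}$$
is a nontrivial integer combination of independent uniform points, so it is uniform. Almost surely, therefore, no two such ordered pairs of blocks produce a common difference. Every difference then occurs at most four times between distinct blocks. This proves (1).

The sequence $x$ is a Borel function of the list. A coupling witnessing $\mu^*\approx\nu^*$ thus induces a coupling of $\mu,\nu$, and by (1) it witnesses $\mu\approx\nu$. ∎

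**Proof of Theorem A.** We use Theorem B, whose proof does not depend on this section.

(1) Lemmas 2–4 give ${\cong}\le_B{\sim}$ and ${\sim}\not\le_B{\cong}$. The set $\cong$ is $\mathbf\Sigma^1_1$-complete [6, 27.D], and $\sim$ is analytic by Theorem B(1). So $\sim$ is $\mathbf\Sigma^1_1$-complete. Completeness under Borel and under continuous reductions are equivalent here, by [9].

(2) Let $\mathcal H$ consist of the Borel subsets of $I^\omega$ that are null for all the measures $\mu^*$ or conull for all of them. This is a σ-algebra, and it contains every $H_B$ by Lemma 5(a).

On $I^\omega$, a formula $\langle a\rangle\psi$ defines $H_B$, where $B=\{r:\beta_r\models\psi\}$. So every state formula defines a member of $\mathcal H$ on $I^\omega$. All the measures $\mu^*$ therefore satisfy the same formulas $[\varphi]_{\ge q}$, and hence the same measure formulas. It follows that all the states $s_{\mu^*}$ satisfy the same state formulas.

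By Lemmas 2 and 5(b), the map $\mu\mapsto s_{\mu^*}$ reduces $\approx$ to $\sim$. Compose it with the reduction of $\sim$ to $\approx$ from Theorem B(3).

(3) Suppose such a family exists, and pull it back along a Borel reduction of $\cong$ to $\sim$. A Borel map has countable Borel class, so we obtain isomorphism-invariant sets of bounded Borel rank that separate all isomorphism classes.

By Vaught's refinement of the López-Escobar theorem [10], an invariant $\mathbf\Pi^0_\xi$ set of structures is defined by a $\Pi_\xi$ sentence of $L_{\omega_1\omega}$. So for some $\eta<\omega_1$, isomorphism coincides with agreement on all sentences of quantifier rank at most $\eta$. The latter relation is Borel by its back-and-forth description, whereas $\cong$ is not. ∎

## 4. Upper bounds for countable branching

Fix a Borel image-countable process. Let $e(s)=\{a:T_a(s)\ne\varnothing\}$, so that $e:S\to2^L$ is Borel. Choose Borel maps $\tau_{a,n}:S\to P(S)$ as follows. If $a\in e(s)$, the sequence $(\tau_{a,n}(s))_n$ enumerates $T_a(s)$, listing each member infinitely often. Otherwise, $\tau_{a,n}(s)=\delta_s$.

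### 4.1. Proof of Theorem B(1)

For analytic $R\subseteq S^2$, write $\mu\mathrel{\widehat R}\nu$ if some coupling of $\mu,\nu$ gives $R$ measure 1. Let $\Phi(R)$ consist of the pairs $(s,t)$ such that, for all $a$,
$$\forall\mu\in T_a(s)\ \exists\nu\in T_a(t)\ \ \mu\mathrel{\widehat R}\nu\qquad\text{and}\qquad\forall\nu\in T_a(t)\ \exists\mu\in T_a(s)\ \ \mu\mathrel{\widehat R}\nu.$$
The operator $\Phi$ is monotone. Through the maps $\tau_{a,n}$, the displayed quantifiers range over $\omega$. So (F1) gives:
$$\text{if }R\subseteq Z\times S^2\text{ is analytic, so is }\{(z,p):p\in\Phi(R_z)\}.\tag{2}$$
By Lemma 1, $\Phi$ and $\Psi$ agree on analytic equivalence relations.

Put $R^0=S^2$ and $R^{\alpha+1}=\Phi(R^\alpha)$, and take intersections at countable limit ordinals. By induction, $(R^\alpha)_{\alpha<\omega_1}$ is a decreasing sequence of analytic equivalence relations containing $\sim$.

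We show that its intersection is an analytic bisimulation, by the standard diagonal argument of inductive definability (compare [11, 7C]).

Let $\mathcal N=\omega^\omega$. Let $U\subseteq\mathcal N\times\mathcal N\times S^2$ be coanalytic and universal for the coanalytic subsets of $\mathcal N\times S^2$. Take a $\mathbf\Pi^1_1$-rank $\varrho:U\to\omega_1$, and set $\varrho=\infty$ outside $U$. Then the relation $\varrho(x)<\varrho(y)$ is coanalytic [6, §34]. The sets
$$R_{z,p}=\{q\in S^2:\varrho(z,z,q)\ge\varrho(z,z,p)\}$$
are thus the sections of one analytic set.

By (2), the set $\{(z,p):p\notin\Phi(R_{z,p})\}$ is coanalytic, so it equals $U_c$ for some $c\in\mathcal N$. Writing $r(p)=\varrho(c,c,p)$, we obtain
$$r(p)=\infty\iff p\in\Phi(\{q:r(q)\ge r(p)\}).\tag{3}$$

The set $K=\{p:r(p)=\infty\}$ is analytic, and (3) gives $K\subseteq\Phi(K)$. By induction, $K\subseteq R^\alpha$ for all $\alpha<\omega_1$.

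Conversely, we prove $R^\alpha\subseteq\{q:r(q)\ge\alpha\}$ by induction. The zero and limit cases are immediate. If $p\in R^{\alpha+1}$, then $r(p)\ge\alpha$ by the induction hypothesis. If $r(p)=\alpha$, then
$$p\in\Phi(R^\alpha)\subseteq\Phi(\{q:r(q)\ge r(p)\}),$$
contradicting (3). Hence $r(p)\ge\alpha+1$.

So $K=\bigcap_{\alpha<\omega_1}R^\alpha$ is an analytic equivalence relation containing $\sim$. Since $K\subseteq\Phi(K)=\Psi(K)$, it is a bisimulation. Therefore $K={\sim}$. ∎

### 4.2. Proof of Theorem B(2)

We use a measured version of the $\omega$-expansion employed in [1, 2].

**The group.** Give $J=[0,1]^2$ Lebesgue measure and $L\times\omega$ counting measure. Form the product measure spaces
$$\Omega_0=\{\varnothing\},\qquad\Omega_{2k+1}=\Omega_{2k}\times L\times\omega,\qquad\Omega_{2k+2}=\Omega_{2k+1}\times J,$$
where the root $\varnothing$ has mass 1. Their disjoint union $(\Omega,m)$ is a standard σ-finite measure space. Let $\mathrm{par}:\Omega\to\Omega$ project each level onto the previous one and fix the root. We use the words *child* and *descendant* accordingly.

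The group $\operatorname{Aut}(\Omega,m)$ of measure-preserving automorphisms modulo null sets is Polish in the weak topology. It acts continuously on the Polish space $\mathrm{MALG}$ of measurable sets modulo null sets, whose topology is convergence in measure on sets of finite measure.

Let $G$ be the subgroup of automorphisms that preserve each $\Omega_k$, preserve each $\Omega_{2k}\times\{a\}\times\omega$, and commute with $\mathrm{par}$. Preimages of null sets under $\mathrm{par}$ are null, so $A\mapsto\mathrm{par}^{-1}(A)$ is continuous on $\mathrm{MALG}$. Hence $G$ is closed, and therefore Polish.

**The reduction.** Fix a Borel map $\theta:P(S)\times[0,1]\to S$ with $\theta(\mu,\cdot)_*\lambda=\mu$. It can be obtained from quantile functions. For $s\in S$, define $f_s$ on the even levels by
$$f_s(\varnothing)=s,\qquad f_s(w,a,n,(u,v))=\theta\bigl(\tau_{a,n}(f_s(w)),u\bigr).$$
Put $A_s^a=\{w:a\in e(f_s(w))\}$. By Fubini's theorem, $s\mapsto A_s=(A_s^a)_{a\in L}\in\mathrm{MALG}^L$ is Borel. We claim that
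$$s\sim t\iff\exists g\in G\ \ gA_s=A_t.$$

**Forward implication.** A *matching* for a pair $s'\sim t'$ consists of permutations $\sigma_a$ of $\omega$ and couplings $\rho_{a,n}$ of $\lambda$ with $\lambda$ such that
$$\theta(\tau_{a,n}(s'),u)\sim\theta(\tau_{a,\sigma_a(n)}(t'),u')\quad\text{for }\rho_{a,n}\text{-almost all }(u,u').$$
Matchings exist. Indeed, for each $a$ the two sequences of measures meet the same $\equiv_\sim$-classes, each infinitely often, and this gives $\sigma_a$. Theorem B(1), Lemma 1 and (F5) then give $\rho_{a,n}$.

By (F1), being a matching for $(s',t')$ is an analytic condition. The Jankov–von Neumann theorem [6, 18.1] therefore provides a universally measurable choice of a matching for each bisimilar pair.

Let $s\sim t$. We define $g$ level by level, keeping $f_s(w)\sim f_t(gw)$ for almost all $w$ on even levels. Let $g$ fix the root, and suppose it is defined on $\Omega_{2k}$.

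Use the chosen matching for $(f_s(w),f_t(gw))$. After a change on a null set, it is Borel in $w$. For $z=(w,a,n)$ put
$$gz=(gw,a,\sigma_a(n)),\qquad\rho_z=\rho_{a,n}.$$
This defines a measure-preserving automorphism of $\Omega_{2k+1}$.

Give $\Omega_{2k+1}\times[0,1]^3$ the measure $dm(z)\,d\rho_z(u,u')\,dr$. Its projections to $(z,u)$ and to $(z,u')$ both have image measure $m\times\lambda$. Both have nonatomic conditional measures, because of the coordinate $r$.

Rokhlin's theorem [12] says that an extension of standard probability spaces with nonatomic conditional measures is isomorphic, over the base, to the product of the base with $([0,1],\lambda)$. Applied on pieces of finite measure, it gives measure isomorphisms $h,h'$ from our space onto $\Omega_{2k+1}\times J$ of the form
$$h(z,u,u',r)=(z,(u,\cdot)),\qquad h'(z,u,u',r)=(z,(u',\cdot)).$$
On $\Omega_{2k+2}$, define $g$ to be $(g|_{\Omega_{2k+1}}\times\mathrm{id}_J)\circ h'\circ h^{-1}$. This map preserves measure and commutes with $\mathrm{par}$. The choice of $\rho_z$ preserves the induction hypothesis.

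We obtain $g\in G$. Bisimilar states have the same value of $e$, so $gA_s=A_t$.

**Reverse implication.** Suppose $gA_s=A_t$, and fix a Borel representative of $g$.

- Call $w\in\Omega_{2k}$ *regular* if $gw\in\Omega_{2k}$, $e(f_s(w))=e(f_t(gw))$, and $g$ maps $\{w\}\times\{a\}\times\omega$ onto $\{gw\}\times\{a\}\times\omega$ for every $a$.
- Call $z\in\Omega_{2k+1}$ *regular* if $j\mapsto g(z,j)$ carries Lebesgue measure on $J$ to Lebesgue measure on $\{gz\}\times J$.

Almost every point is regular. On even levels, this holds because $gA_s=A_t$, both $g$ and $g^{-1}$ lie in $G$, and each point has only countably many children. On odd levels, it follows from uniqueness of disintegration.

Call a point *good* if it is regular and, at each later level, almost all its descendants are regular, with respect to the product measure on the added coordinates. The root is good. By Fubini's theorem, almost every child of a good point is good. In particular, *every* child of a good point on an even level is good.

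Let $R$ be the symmetric closure of
$$\{(f_s(w),f_t(gw)):w\text{ is good and on an even level}\}.$$
Take such a $w$ and a child $z=(w,a,n)$, and write $gz=(gw,a,n')$. For almost every $j\in J$ we have $f_s(z,j)\mathrel Rf_t(g(z,j))$. Since $z$ is regular, these two random states have laws $\tau_{a,n}(f_s(w))$ and $\tau_{a,n'}(f_t(gw))$. These measures are therefore $\equiv_R$-equivalent.

Since $w$ is regular, $n\mapsto n'$ is onto and $e(f_s(w))=e(f_t(gw))$. Thus $R$ is a bisimulation, and it contains $(s,t)$. ∎

Orbits of such actions are Borel [6, 15.14], so every bisimilarity class is Borel. Also, eventual equality of sequences of reals does not reduce to any Polish group action [13]. So on these processes $\sim$ is never universal among analytic equivalence relations.

### 4.3. Proof of Theorem B(3)

Suppose $\mu,\nu$ are concentrated on a Borel set $S'$, and $f$ is a Borel reduction of ${\sim}|_{S'}$ to an analytic equivalence relation $E$. Theorem B(1), Lemma 1 and (F5) give
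$$\mu\equiv_\sim\nu\iff f_*\mu\equiv_Ef_*\nu.\tag{4}$$

We apply ${\sim}=\Psi(\sim)$ one level at a time. All states in $S_0$ are bisimilar, so on $S_1$ the map $e$ reduces $\sim$ to equality. By (4), a Borel enumeration of
$$\{o\}\cup\{(a,e_*\mu):a\in L,\ \mu\in T_a(s)\},$$
where $o$ is a dummy point, gives a reduction $f$ of ${\sim}|_{S_2}$ to $=^+$. This proves the first assertion.

By (4) again, two states $s,t\in S_3$ are bisimilar exactly when, for each $a$, the sets $\{f_*\mu:\mu\in T_a(s)\}$ and $\{f_*\nu:\nu\in T_a(t)\}$ meet the same $\approx$-classes. Tag all points of each of these random sets with the corresponding label $a$, and add one fixed random set with a new tag. This associates with $s$, in a Borel way, a sequence $(\mu_n)$ in some $P(Y^\omega)$. Two states are bisimilar exactly when their sequences meet the same $\approx$-classes. We may assume that every term is repeated infinitely often.

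It remains to encode such a sequence by one random countable set. Independently sample uniform names $u_n\in(0,1]$ and sequences $x^{n,i}$ with law $\mu_n$, for $n,i\in\omega$. Form the list
$$\bigl(u_n,\ i,\ x^{n,i}_j\bigr)_{n,i,j\in\omega}.$$
For a second sequence $(\nu_m)$, denote the corresponding samples by $v_m$ and $y^{m,i}$.

If the two sequences meet the same classes, there is a permutation $\sigma$ with $\mu_n\approx\nu_{\sigma(n)}$ for all $n$. Put $v_{\sigma(n)}=u_n$, and use independent couplings with $x^{n,i}=^+y^{\sigma(n),i}$. The two lists then have the same range.

Otherwise, by symmetry, some $\mu_n$ is equivalent to no $\nu_m$. Choose $=^+$-closed Borel sets $Q_m$ with $\mu_n(Q_m)\ne\nu_m(Q_m)$. Consider any coupling of the two lists. Almost surely the names on each side are distinct. By the strong law of large numbers, almost surely, for every $m$, the sets
$$\{i:x^{n,i}\in Q_m\}\qquad\text{and}\qquad\{i:y^{m,i}\in Q_m\}$$
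have different densities.

If the lists had the same range, then $u_n=v_m$ for some $m$. This would force $x^{n,i}=^+y^{m,i}$ for all $i$, so the two displayed sets would be equal. Hence the ranges differ almost surely. By Lemma 1, the laws of the lists are not $\approx$-equivalent. ∎

## 5. Unrestricted branching: proof of Theorem C

A set is *coinductive* if it is a Borel preimage of the greatest fixed point of a positive operator on the reals. Such an operator is defined by a formula with real quantifiers and projective predicates in which the set variable occurs only positively. The coinductive sets include all projective sets. The class has universal sets, so it has members that are complete under Borel reductions, and these are not projective [11, 7C].

We use Moschovakis's representation of coinductive sets by closed games with real moves [14, §§4C, 5C]. Let $A\subseteq\mathcal N$ be coinductive, and let $V=\mathcal N\times(\mathcal N^2)^{<\omega}$ be the space of positions. Then there is a Borel set $C\subseteq V$ such that
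$$x\in A\iff(x,\varnothing)\in W,$$
where $W$ is the largest subset of $V$ satisfying
$$W\subseteq C,\qquad\forall v\in W\ \forall y\in\mathcal N\ \exists z\in\mathcal N\ \ v^\frown(y,z)\in W.\tag{5}$$
Thus $W$ is the set of positions from which the second player can stay in $C$ forever. A representation with projective $C$ gives one with Borel $C$: allow the first player to challenge a position, after which the players play out the finitely many quantifiers defining $C$.

**Upper bound.** The condition $\mu\equiv_R\nu$ says that for every Borel set $Q$,
$$\mu(Q)=\nu(Q)\quad\text{or}\quad\exists x,y\ \bigl((x,y)\in R\text{ and exactly one of }x,y\text{ lies in }Q\bigr).$$
Quantify over Borel codes [6, 35.5]. The set of codes and membership in a coded set are projective, and by (F1) so is the condition $\mu(Q)=\nu(Q)$. The variable $R$ occurs positively. On a Borel process, $\Psi$ is therefore a positive operator of the required kind. Its greatest fixed point $\sim$ is coinductive.

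**The process.** Take a complete coinductive set $A$, with $V,C,W$ as above. The obvious transition system of the game need not be a process, since predecessor sets of Borel sets need not be Borel. We avoid this by giving all positions nearly the same successors. Compare the image-uncountable examples in [3].

The states are:

- a distinguished state $\star$;
- the positions $v\in V$;
- *challenges* $[v,y]$, for $v\in V$ and $y\in\mathcal N$;
- *replies* $[v,y,z]$, for $v\in C$ and $y,z\in\mathcal N$.

Let $S$ be this standard Borel space. Let $D$ be the set of all challenges and replies, and put $D_v=\{[v,y]:y\in\mathcal N\}$. Fix a Borel injection $\kappa:V\times\mathcal N\to2^\omega$.

The labels are $a,b,c_0,c_1,\dots$, and all transitions are Dirac. We call $t$ an *$l$-successor* of $s$ if $\delta_t\in T_l(s)$. The successors are exactly the following.

- The set of $a$-successors of $\star$ is $D$. That of $v$ is $D\setminus D_v$.
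- The only $b$-successor of $[v,y]$ is $\star$. That of $[v,y,z]$ is $v^\frown(y,z)$.
- The states $[v,y]$ and $[v,y,z]$ have a $c_n$-loop exactly when $\kappa(v,y)(n)=1$.

All the graphs are Borel. Write $\langle l\rangle Q$ for the set of states with an $l$-successor in $Q$. To see that we have a process, we must check that $\langle l\rangle Q$ is Borel whenever $Q$ is.

For $b$ and $c_n$ this holds because successors are given by Borel partial functions. For $a$, the set is empty if $Q$ misses $D$. Otherwise it is $V\cup\{\star\}$ with at most one point removed, because the sets $D_v$ are pairwise disjoint.

We claim that, for $v\in V$,
$$v\in W\iff v\sim\star\iff v\sim_h\star.\tag{6}$$

**If $v\in W$, then $v\sim\star$.** Let $R$ be the reflexive and symmetric closure of
$$\{(v,\star):v\in W\}\ \cup\ \{([v,y],[v,y,z]):v\in W,\ v^\frown(y,z)\in W\}.$$
For $v\in W$, every successor of $v$ is a successor of $\star$. The remaining successors of $\star$ are the challenges $[v,y]$. By (5), each of these is $R$-related to a reply $[v,y,z]$, which is a successor of $v$.

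A related challenge and reply have the same loops, and their $b$-successors are related. Since $t\mathrel Rt'$ implies $\delta_t\equiv_R\delta_{t'}$, the relation $R$ is a bisimulation.

**If $v\sim_h\star$, then $v\in W$.** Call a set *stable* if it is Borel and $\sim_h$-closed. Stable sets form a σ-algebra. If $Q$ is stable, so is $\langle l\rangle Q$, by the definition of hit bisimulation applied to $\{\mu:\mu(Q)\ge1\}$.

In particular, $D=\langle b\rangle S$ and $V\cup\{\star\}=\langle a\rangle S$ are stable. Let $N_{v,y}$ consist of $[v,y]$ and all replies $[v,y,z]$. It is the intersection of $D$ with the sets $\langle c_n\rangle S$ or their complements, as prescribed by $\kappa(v,y)$. So it is stable too.

Put
$$W'=\{v\in V:\{v\}\text{ is not stable}\}.$$
We show that $W'$ satisfies (5). If not, there are $v\in W'$ and $y$ such that either $v\notin C$, or all the singletons $\{v^\frown(y,z)\}$ are stable.

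If $v\notin C$, then $N_{v,y}=\{[v,y]\}$. If $v\in C$, then each singleton
$$\{[v,y,z]\}=N_{v,y}\cap\langle b\rangle\{v^\frown(y,z)\}$$
is stable, so the remaining point $[v,y]$ of $N_{v,y}$ is $\sim_h$-related only to itself. In both cases $\{[v,y]\}$ is stable. But then
$$\{v\}=\langle a\rangle S\setminus\langle a\rangle\{[v,y]\}$$
is stable, contradicting $v\in W'$.

By maximality of $W$, we have $W'\subseteq W$. If $v\sim_h\star$, then $\{v\}$ is not stable, so $v\in W$.

Together with ${\sim}\subseteq{\sim_h}$, this proves (6). The map $x\mapsto(x,\varnothing)$ therefore reduces $A$ to the class of $\star$, for both relations. ∎

**Corollary.** *On this process, neither $\sim$ nor $\sim_h$ is characterized by any logic whose formulas are coded by a projective set of reals and whose satisfaction relation is projective.*

Indeed, logical equivalence for such a logic is projective.

## 6. Limits of the results

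The Borel graph hypothesis cannot be removed from Theorem B in ZFC. To see this, assume the continuum hypothesis, and let $E$ be any equivalence relation on $2^\omega$ with countable classes. Enumerate its classes without repetition as $(K_\alpha)_{\alpha<\omega_1}$, and the nonempty Borel subsets of $I$ as $(B_\alpha)_{\alpha<\omega_1}$. Choose strictly increasing countable sets $C_\alpha\subseteq I$ with $C_\alpha\cap B_\alpha\ne\varnothing$.

On $\{\mathbf0,\mathbf1\}\sqcup2^\omega$, keep the transitions of $\mathbf0,\mathbf1$ from Section 3, and put $T(x)=\{\beta_r:r\in C_\alpha\}$ for $x\in K_\alpha$. For each Borel $\xi$, the set $\{x\in2^\omega:T(x)\cap\xi\ne\varnothing\}$ is empty or cocountable. So this is an image-countable process of height 2. As in Lemma 2, its bisimilarity on $2^\omega$ is $E$, which need not be projective.

For Borel image-countable processes of height greater than 3, the maximal complexity lies between $\approx$ and the orbit relation of Section 4.2. I have not determined its exact Borel degree.
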